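# Hölder Continuity of the Gradient for Doubly Non-Linear Fast Diffusion up to the Sobolev Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-negative weak solutions of $\partial_tu^q-\operatorname{div}(|Du|^{p-2}Du)=0$ in the fast diffusion regime $0<p-1<q$. We prove that all of them have a locally Hölder continuous gradient if and only if $q\le\frac{N(p-1)+p}{(N-p)_+}$. The range known so far was $q<\frac{N(p-1)}{(N-p)_+}$. Below the endpoint we obtain a Harnack inequality and gradient estimates of the natural order. At the endpoint these hold with an arbitrarily small loss, which cannot be removed. The main tool is a localized Lyapunov functional for the equation in self-similar time.

## 1. Introduction

### 1.1. Gradient regularity in the fast diffusion regime

Let $E\subset\mathbb R^N$ be open and bounded, and let $E_T=E\times(0,T]$. We consider non-negative weak solutions of

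$$\partial_tu^q-\operatorname{div}\big(|Du|^{p-2}Du\big)=0\quad\text{in }E_T,\qquad 0<p-1<q. \tag{1.1}$$

Two exponents govern the theory, both infinite when $p\ge N$:

$$q_H=\frac{N(p-1)}{(N-p)_+},\qquad q_S=\frac{N(p-1)+p}{(N-p)_+}.$$

For $p<N$, the number $q_S+1$ is the Sobolev exponent $p^*=\frac{Np}{N-p}$.

Bögelein, Duzaar, Gianazza, Liao & Scheven [B1] proved that $Du$ is locally Hölder continuous when $q<q_H$. See also [B2], and [DKV] for $p=2$. Their argument rests on a Harnack inequality which they show to be false for $q\ge q_H$, and they ask what determines the local behavior in that range. The same authors have recently settled the homogeneous case $q=p-1$ in [B3].

Much less is known for $q\ge q_H$. If $p\le2$, bounded solutions are Hölder continuous [LS, DGV], and if $q=1$ so is their gradient [DB]. For $p>2$, Cassanello, Henriques, Kurki Schätzler & Liao [CHSL] proved Hölder continuity of $u$ at $q=q_H$. They also showed that continuity fails for every $q>q_H$ if measurable coefficients are allowed. For (1.1) itself they found discontinuous solutions on one curve, which lies above $q_S$. Thus for $p>2$ and $q_H<q\le q_S$ even the continuity of $u$ appears to have been open.

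For $p=2$, Xu [X] estimated $|Du|/u$ when $q<\frac{N+3}{N-1}$, a number smaller than $q_S$. Bernstein's method gives weighted bounds in further dimension-dependent ranges. These are reviewed by Sun & Yang [SY], who bound the gradient of a large power of $u$ for all $q$. Harnack inequalities beyond $q_H$, with constants depending on ratios of integral norms of $u$, are found in [BV, DGV].

### 1.2. The main regularity theorem

**Theorem 1.1.** *Let $0<p-1<q\le q_S$. Every non-negative weak solution of (1.1) has a representative such that $u$ and $Du$ are locally Hölder continuous in $E_T$. The exponent depends only on $N,p,q$.*

Throughout we write $m=q+1-p$. For $q>q_S$, a multiple of $(T-t)_+^{1/m}|x|^{-p/m}$ is an unbounded weak solution [B1, §5.2]. The range in Theorem 1.1 is therefore exact.

To state the estimates, let $K_\rho=(-\rho,\rho)^N$ and $Q(\rho,M)=K_\rho\times(-M^m\rho^p,0]$.

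**Theorem 1.2.** *Let $0<p-1<q<q_S$. There exist $\gamma>1$ and $c,\alpha\in(0,1)$, depending only on $N,p,q$, with the following property. Let $u$ be a non-negative weak solution with $u\le M$ in $z_o+Q(\rho,M)\Subset E_T$ and $u_o:=u(z_o)>0$. Put $\rho_o=c\rho$. Then in $z_o+Q(\rho_o,u_o)$ we have*

$$\gamma^{-1}u_o\le u\le\gamma u_o,\qquad |Du|\le\frac{\gamma u_o}{\rho_o}. \tag{1.2}$$

*Moreover, for any two points $z_i=(x_i,t_i)$ of this cylinder,*

$$|u(z_1)-u(z_2)|\le\gamma u_o\,d,\qquad |Du(z_1)-Du(z_2)|\le\frac{\gamma u_o}{\rho_o}\,d^{\alpha},\qquad d=\frac{|x_1-x_2|}{\rho_o}+\sqrt{\frac{|t_1-t_2|}{u_o^m\rho_o^p}}. \tag{1.3}$$

The constants do not depend on $M/u_o$. The bound $M$ only prescribes how long the solution must have existed. For $q<q_H$ the Harnack inequality of [B1] allows $M\approx u_o$, and one recovers [B1, Theorem 1.1] on backward cylinders.

**Theorem 1.3.** *Let $1<p<N$ and $\theta\in(0,1)$. There exists $\delta=\delta(N,p,\theta)>0$ such that the following holds for $q_S\le q\le q_S+\delta$. Locally bounded non-negative weak solutions satisfy the conclusion of Theorem 1.1, and that of Theorem 1.2 with*
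$$\rho_o=c\,(u_o/M)^\theta\rho .$$
*The constants now depend also on $\theta$.*

The decay rate at an extinction time, obtained for $q<q_H$ in [B1, Corollary 1.4], extends as well.

**Corollary 1.4.** *Let $0<p-1<q<q_S$, let $0\le u\le M$ in $z_o+Q(\rho,M)\Subset E_T$, and suppose $u(\cdot,t_o)=0$. Then for $0<t_o-t<M^m(\rho/4)^p$,*
$$u(x_o,t)+\rho\,|Du(x_o,t)|\le\gamma\Big(\frac{t_o-t}{\rho^p}\Big)^{1/m}.$$

### 1.3. Optimality

The loss in Theorem 1.3 is unavoidable. Neither boundedness nor the sign condition can be traded for a wider statement.

**Theorem 1.5.**

1. *If $p<N$ and $q\ge q_S$, then (1.2) fails with $\rho_o=c\rho$, whatever the constants.*
2. *If $p<N$ and $q>q_S+\frac p{p-1}$, there is a continuous non-negative weak solution whose gradient is not locally bounded.*
3. *If $N=p=2$ and $q$ is large, there is a continuous sign-changing weak solution of $\partial_t(|u|^{q-1}u)=\Delta u$ whose gradient is not locally bounded.*

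In the third case $q_H=\infty$, so the sign condition is needed even in the range of [B1]. One question remains open here. For solutions that are assumed to be bounded, we do not decide the range $q_S+\delta<q\le q_S+\frac p{p-1}$.

### 1.4. About the proof

As in [B1], it suffices to bound $u$ from above and below on an intrinsic cylinder. Beyond $q_H$ the obstacle is a narrow peak that vanishes quickly, and we show that such a peak cannot form.

In self-similar time, the Dirichlet problem has a Lyapunov functional, which goes back to Berryman & Holland [BH]. In Section 3 we localize it and evaluate it on a time mollification of the solution, so that $\partial_tu$ is never needed. For $q<q_S$, the Liouville theorem of Serrin & Zou [SZ] makes its dissipation coercive (Section 4). The passage from a Liouville theorem to a universal bound follows an idea of Gidas & Spruck, in the form given in [PQS].

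At $q=q_S$ stationary solutions exist and coercivity is lost. We show instead that the dissipation is small on average over long times, so that concentration is slow (Section 5). This step uses a logarithmic cutoff, a classical device which [CHSL] employ at $q=q_H$ to retain mass. Section 6 proves the regularity theorems, and Section 7 proves Theorem 1.5.

## 2. Technical preliminaries

### 2.1. Notation and notion of solution

A weak solution is a function $u\in C_{\rm loc}((0,T];L^{q+1}_{\rm loc}(E))\cap L^p_{\rm loc}((0,T];W^{1,p}_{\rm loc}(E))$ that satisfies (1.1) in the sense of distributions. Until Section 7, solutions are non-negative. All cylinders are compactly contained in the domain of $u$. Pointwise inequalities hold almost everywhere until continuity has been proved.

We write $K_\rho(y)=y+K_\rho$ and denote by $(f)_A$ the mean of $f$ over $A$. We put $\mathbf A(\xi)=|\xi|^{p-2}\xi$ and

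$$\lambda=\frac qm,\qquad \sigma=\frac{p(q+1)}m,\qquad\text{so that}\qquad \frac1p=\frac1{q+1}+\frac1\sigma .$$

Then $q<q_S$ means $\sigma>N$, and $q=q_S$ means $\sigma=N$. Generic constants $c,\gamma$ depend only on $N,p,q$, unless stated otherwise. The scaling $u\mapsto M^{-1}u(x_o+\rho x,t_o+M^m\rho^pt)$ preserves (1.1) and turns $z_o+Q(\rho,M)$ into $Q(1,1)$.

### 2.2. Known results

Lemmas 2.1–2.4 hold for all $q>p-1$. The numbering of [B1] is that of the version of May 2023.

**Lemma 2.1** ([B1, Theorem 1.5]). *Let $u$ be locally bounded, $r\ge1$ and $\lambda_r:=pr-Nm>0$. Then in $K_{\rho/2}\times(-s/2,0]$,*
$$u\le\gamma\Big(\frac{\rho^p}s\Big)^{N/\lambda_r}\big[(u^r)_{K_\rho\times(-s,0]}\big]^{p/\lambda_r}+\gamma\Big(\frac s{\rho^p}\Big)^{1/m},\qquad\gamma=\gamma(N,p,q,r).$$

**Lemma 2.2** ([B1, Proposition 7.1]). *For every compact time interval $J$,*
$$\sup_{t\in J}\,(u^q(\cdot,t))_{K_\rho}\le\gamma\inf_{t\in J}\,(u^q(\cdot,t))_{K_{2\rho}}+\gamma\big(|J|/\rho^p\big)^{q/m}.$$

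**Lemma 2.3** ([B1, Proposition 1.8]). *For each $a\in(0,1)$ there exist $\delta_a,\eta_a\in(0,1)$ such that $|\{u(\cdot,t)\ge M\}\cap K_\rho|\ge a|K_\rho|$ implies*
$$u\ge\eta_aM\quad\text{in }K_{2\rho}\times\big(t+\tfrac12\delta_aM^m\rho^p,\ t+\delta_aM^m\rho^p\big],$$
*provided $u$ is a solution in $K_{8\rho}\times(t,t+\delta_aM^m\rho^p]$.*

The next lemma combines the Hölder estimates of [DB, Chapters III–IV] with the Schauder estimate [B1, Theorem 1.14], applied to $u^q$. This is carried out in [B1, §11.3].

**Lemma 2.4.** *If $\Lambda^{-1}\le u\le\Lambda$ in $Q(1,1)$, then in $Q(c,1)$ we have*
$$|Du|\le\gamma,\qquad|u(z_1)-u(z_2)|\le\gamma d,\qquad|Du(z_1)-Du(z_2)|\le\gamma d^\alpha,$$
*where $d=|x_1-x_2|+|t_1-t_2|^{1/2}$. Here $\gamma$ and $\alpha$ depend also on $\Lambda$.*

**Lemma 2.5** (Serrin & Zou [SZ]). *If $p-1<q<q_S$, the only non-negative weak solution $f\in W^{1,p}_{\rm loc}(\mathbb R^N)$ of $-\Delta_pf=\lambda f^q$ is $f\equiv0$.*

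Such solutions are of class $C^1$ by elliptic regularity, since the growth is subcritical. For $p\ge N$ the lemma says no more than that non-negative $p$-superharmonic functions are constant.

### 2.3. Boundedness and positivity

**Lemma 2.6.** *If $q\le q_S$, weak solutions are locally bounded.*

*Proof.* For $q<q_S$ this is [B1, Corollary 1.7]. Let $q=q_S$, so that $p\frac{N+q+1}N=q+1$. Fix $\rho,s$ and $k\ge(s/\rho^p)^{1/m}$. Let $Y_j$ be the mean of $(u-k+2^{-j}k)_+^{q+1}$ over $K_{a_j\rho}\times(-a_js,0]$, where $a_j=\frac12(1+2^{-j})$. Inequality (5.9) of [B1] with $r=q+1$ is derived there from the energy estimate and the Sobolev embedding alone. It reads
$$Y_{j+1}\le\gamma^{j+1}\frac{\rho^p}s\,Y_j^{1+p/N},$$
with $\gamma$ independent of $k$. Since $Y_1\to0$ as $k\to\infty$, fast geometric convergence gives $Y_j\to0$ for large $k$. Hence $u\le k$ in $K_{\rho/2}\times(-s/2,0]$. ∎

We claim no novelty for this lemma; compare [CHSS]. The function recalled in [B1, §5.1] does not contradict it. At $q=q_S$ its $p$-Laplacian is of order $-|x|^{-pq/m}|\log|x||^{-2(p-1)}$ near the origin, while its time term is of smaller order, so it is not a sub-solution there.

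**Lemma 2.7.**

(a) *For each $\Lambda\ge1$ there is $c=c(N,p,q,\Lambda)>0$ such that, if $u\le\Lambda$ in $Q(16,1)$ and $\int_{K_1}u^{q+1}(\cdot,0)\,dx\ge\Lambda^{-1}$, then $u\ge c$ in $Q(1,c)$.*

(b) *There is $\beta=\beta(N,p,q)>0$ such that, if $u$ is a solution in $K_{8\rho}\times(-M^m\rho^p,0]$ and $u\ge M$ in $Q(\rho,M)$, then $u\ge2^{-\beta}M$ in $Q(2\rho,2^{-\beta}M)$.*

*Proof.* (a) We have $\int_{K_1}u^q(\cdot,0)\ge\Lambda^{-2}$. By Lemma 2.2 there is $c_1(\Lambda)>0$ with $\int_{K_2}u^q(\cdot,t)\ge c_1$ for $-c_1\le t\le0$. Since $u\le\Lambda$, at these times $|\{u(\cdot,t)\ge M\}\cap K_2|\ge a|K_2|$ for all $M\le M_o$, where $a$ and $M_o$ depend on $\Lambda$. Fix $M\le M_o$ with $\delta_aM^m2^p\le c_1/2$. Lemma 2.3, applied at all admissible starting times, gives $u\ge\eta_aM$ in $K_4\times(-c_1/2,0]$.

(b) Lemma 2.3 with $a=\frac12$, again at all admissible starting times, gives $u\ge\eta_aM$ in $K_{2\rho}\times(-\frac12M^m\rho^p,0]$. Choose $\beta$ with $2^{-\beta}\le\eta_a$ and $2^{p-\beta m}\le\frac12$. ∎

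## 3. A localized Lyapunov functional

Let $u$ be a bounded solution. Given $\ell>0$ and $n\ge1$, set

$$w(x,\tau)=(\ell e^{n-\tau})^{-1/m}\,u\big(x,\ell-\ell e^{n-\tau}\big),\qquad0\le\tau\le n. \tag{3.1}$$

The value $\tau=n$ corresponds to $t=0$, and $w$ solves

$$\partial_\tau w^q-\Delta_pw=\lambda w^q. \tag{3.2}$$

We use the standard chain rule, obtained by time mollification as in [AL, Lemma 1.5]. For $r\ge q+1$ and compactly supported Lipschitz $\phi(x)$, the function $\int w^r\phi\,dx$ is absolutely continuous, and

$$\frac qr\frac d{d\tau}\int w^r\phi\,dx=-\int\mathbf A(Dw)\cdot D(w^{r-q}\phi)\,dx+\lambda\int w^r\phi\,dx. \tag{3.3}$$

Let $v\ge0$ be the exponential time mollification of $w$ defined by

$$\partial_\tau v=2\lambda(w-v),\qquad v(\cdot,0)=0. \tag{3.4}$$

Let $0\le\zeta\le1$ be Lipschitz and vanish outside $K_1$. Put
$$\eta=\zeta^\sigma,\qquad\kappa=\|D\zeta\|_{L^\sigma},\qquad\mathfrak g(w,v)=\tfrac q{q+1}w^{q+1}-w^qv+\tfrac1{q+1}v^{q+1}\ge0.$$
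We define the following functions of $\tau$:

$$\begin{aligned}
\mathcal F&=\int\Big[\mathfrak g(w,v)+\frac{|Dv|^p}{2\lambda p}-\frac{v^{q+1}}{2(q+1)}\Big]\eta\,dx,\\
\mathcal D&=\int\Big[\lambda(w^q-v^q)(w-v)+\big(\mathbf A(Dw)-\mathbf A(Dv)\big)\cdot(Dw-Dv)\Big]\eta\,dx\ge0,\\
\mathcal X&=\int\big[w^{q+1}+v^{q+1}+|Dw|^p+|Dv|^p\big]\eta\,dx,\qquad \mathcal I=\int w^{q+1}\eta\,dx,\\
\mathcal Y&=\int\big[|w-v|^{q+1}+|Dw-Dv|^p\big]\eta\,dx,\qquad \mathcal R=-\int(w-v)\mathbf A(Dw)\cdot D\eta\,dx .
\end{aligned}$$

**Lemma 3.1.** *The function $\mathcal F$ is absolutely continuous, and*

$$\mathcal F'+\mathcal D=\mathcal R,\qquad\mathcal F(0)=\tfrac q{q+1}\mathcal I(0),\qquad-\gamma\mathcal I\le\mathcal F\le\gamma\mathcal X. \tag{3.5}$$

*Moreover, with $b=\frac1{2(q+1)}$,*

$$\mathcal Y\le\gamma\sqrt{\mathcal D\mathcal X},\qquad|\mathcal R|\le\gamma\kappa\,\mathcal X^{1-\frac1\sigma-b}\,\mathcal D^{b}\le\gamma\kappa\,\mathcal X^{1-\frac1\sigma}. \tag{3.6}$$

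*Proof.* We use (3.3) with $r=q+1$, the test function $v\eta$ in (3.2), and (3.4). This gives
$$\frac d{d\tau}\int\mathfrak g(w,v)\eta=-2\lambda\int(w^q-v^q)(w-v)\eta-\int\mathbf A(Dw)\cdot(Dw-Dv)\eta+\lambda\int w^q(w-v)\eta+\mathcal R.$$
By (3.4), the derivative of the other two terms of $\mathcal F$ is
$$\int\mathbf A(Dv)\cdot(Dw-Dv)\eta-\lambda\int v^q(w-v)\eta .$$
Adding the two yields the identity. The bounds on $\mathcal F$ follow from Young's inequality.

For $s>1$ we have the elementary inequality
$$|\xi-\xi'|^s\le\gamma(s)\big[(|\xi|^{s-2}\xi-|\xi'|^{s-2}\xi')\cdot(\xi-\xi')\big]^{1/2}\big(|\xi|^s+|\xi'|^s\big)^{1/2}. \tag{3.7}$$
With $s=p$ and $s=q+1$ it gives the bound on $\mathcal Y$. Finally, $|D\eta|=\sigma\,\eta^{\frac{p-1}p}\eta^{\frac1{q+1}}|D\zeta|$. Hölder's inequality then gives $|\mathcal R|\le\sigma\kappa\,\mathcal X^{\frac{p-1}p}\mathcal Y^{\frac1{q+1}}$. The rest of (3.6) follows, because $\mathcal D\le\gamma\mathcal X$. ∎

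## 4. A backward estimate below the Sobolev exponent

In this section $q<q_S$, that is, $\sigma>N$. Here $|x|$ denotes the maximum norm, and $\zeta(x)=(1-|x|)_+$.

### 4.1. Coercivity of the dissipation

**Lemma 4.1.** *For every interval $J\subset[0,n]$ of length one,*
$$\int_J\mathcal X\,d\tau\le\gamma\int_J\mathcal D\,d\tau+\gamma .$$

*Proof.* Let $f$ be the value of $v$ at the left endpoint of $J$. Define two measures on $K_1$:
$$d\mu=(f^{q+1}+|Df|^p)\,dx,\qquad d\nu=\Big[\int_J\big(|w-f|^{q+1}+|Dw-Df|^p\big)\,d\tau\Big]dx .$$
By (3.4), $|v-f|\le2\lambda\int_J|w-v|\,d\tau$ on $J$, and likewise for the gradients. Hence
$$\int\eta\,d\nu\le\gamma\int_J\mathcal Y,\qquad\int_J\mathcal X\le\gamma\int\eta\,d\mu+\gamma\int_J\mathcal Y .$$
In view of (3.6) and Young's inequality, it suffices to prove
$$\int\eta\,d\mu\le\gamma\int\eta\,d\nu+\gamma. \tag{4.1}$$

*Step 1: Compactness.* We claim that there exist $R\ge2$ and $\varepsilon>0$, depending only on $N,p,q$, with the following property. Let $w$ solve (3.2) in $K_R\times J$, let $0\le f\in W^{1,p}(K_R)$, and define $\mu,\nu$ as above. If
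$$\mu(K_1)=1\quad\text{and}\quad\mu(K_{1/2}(y))\le2^{\sigma-N}\ \text{ for all }y\in K_{R-1},$$
then $\nu(K_R)\ge\varepsilon$.

Otherwise there are $w_j,f_j$ with $R_j\to\infty$ and $\nu_j(K_{R_j})\to0$. A subsequence of $f_j$ converges weakly in $W^{1,p}_{\rm loc}(\mathbb R^N)$ to some $f\ge0$. Since $q<q_S$, it also converges strongly in $L^{q+1}_{\rm loc}$. Fix $\chi\in C_0^\infty(J)$ with $\int\chi=1$. Testing (3.2) with $\chi(\tau)\varphi(x)$ gives
$$\int\big[\mathbf A(Df_j)\cdot D\varphi-\lambda f_j^q\varphi\big]=\iint\big[\chi\,(\mathbf A(Df_j)-\mathbf A(Dw_j))\cdot D\varphi+(\chi'+\lambda\chi)(w_j^q-f_j^q)\varphi\big]. \tag{4.2}$$
The right-hand side tends to zero, uniformly for $\varphi$ bounded in $W^{1,p}\cap L^{q+1}$ with fixed compact support. Taking $\varphi=(f_j-f)\psi$ with a cutoff function $\psi$, and using (3.7), we obtain $Df_j\to Df$ in $L^p_{\rm loc}$. Thus $-\Delta_pf=\lambda f^q$ in $\mathbb R^N$ and $\int_{K_1}(f^{q+1}+|Df|^p)=1$. This contradicts Lemma 2.5.

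*Step 2: A stopping radius.* We return to the given $w$ and $f$. For $x\in K_1$ let
$$\varrho(x)=\max\Big\{s\le\frac{\zeta(x)}{4R}:\ s^{\sigma-N}\mu(K_s(x))\le1\Big\}>0 .$$
This function is 1-Lipschitz, because $K_{s-|x-y|}(y)\subset K_s(x)$.

If $|x-y|<\varrho(y)/2$, then $y\in K_{\varrho(x)}(x)$. In that case $\varrho$ and $\zeta$ take comparable values at $x$ and $y$. Hence
$$\eta(y)\le\gamma\int_{\{x:\,y\in K_{\varrho(x)}(x)\}}\eta\varrho^{-N}\,dx .$$
Integration with respect to $\mu$ gives
$$\int\eta\,d\mu\le\gamma\int_{K_1}\eta\varrho^{-\sigma}\,dx. \tag{4.3}$$

Let $G$ be the closure of $\{\varrho<\zeta/(4R)\}$. Outside $G$ we have $\eta\varrho^{-\sigma}=(4R)^\sigma$. On $G$ we have $\varrho^{\sigma-N}\mu(K_\varrho(x))=1$. Since $\mu(K_1)<\infty$, the function $\varrho$ has a positive lower bound on $G$, and $G$ is a compact subset of $K_1$.

*Step 3: Covering.* Put $G_1=G$. As long as $G_i\neq\emptyset$, let $x_i$ minimize $\varrho$ on $G_i$, and set
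$$\varrho_i=\varrho(x_i),\qquad G_{i+1}=\{x\in G_i:\ |x-x_i|\ge2R\varrho(x)\}.$$
The radii $\varrho_i$ are non-decreasing, so the cubes $K_{R\varrho_i}(x_i)$ are disjoint. The process therefore stops after finitely many steps.

On $K_{R\varrho_j}(x_j)$ we have $\zeta\ge\frac34\zeta(x_j)$, and we claim that $\varrho\ge\varrho_j/2$ there. Let $y$ be a point of this cube.

- If $y\notin G$, then $\varrho(y)=\zeta(y)/(4R)\ge\frac34\varrho_j$.
- If $y\in G_j$, then $\varrho(y)\ge\varrho_j$.
- If $y\in G_i\setminus G_{i+1}$ with $i<j$, then $2R\varrho(y)>|y-x_i|\ge R\varrho_j$.

This proves the claim. The scaling $w\mapsto\varrho_j^{p/m}w(x_j+\varrho_jx,\tau)$ preserves (3.2) and multiplies $\mu$ and $\nu$ by $\varrho_j^{\sigma-N}$. So Step 1 applies and gives
$$\nu\big(K_{R\varrho_j}(x_j)\big)\ge\varepsilon\varrho_j^{N-\sigma}.$$

If $x\in G_i\setminus G_{i+1}$, then $\varrho(x)\ge\max\{\varrho_i,|x-x_i|/(2R)\}$. Also $|x-x_i|\le\zeta(x)/2$, so that $\zeta(x)\le2\zeta(x_i)$. Since $\sigma>N$, we conclude that
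$$\int_G\eta\varrho^{-\sigma}\le\gamma\sum_i\eta(x_i)\int_{\mathbb R^N}\max\Big\{\varrho_i,\frac{|x-x_i|}{2R}\Big\}^{-\sigma}dx\le\gamma\sum_i\eta(x_i)\varrho_i^{N-\sigma}\le\gamma\int\eta\,d\nu .$$
Together with (4.3), this proves (4.1). ∎

### 4.2. The backward estimate

**Proposition 4.2.** *Let $q<q_S$ and $0<k\le M$. If $u\le M$ in $Q(\rho,M)$ and $(u^{q+1}(\cdot,0))_{K_\rho}\le k^{q+1}$, then $u\le\gamma k$ in $Q(\rho/4,k)$.*

*Proof.* By scaling, $k=\rho=1$. We may assume $M^m\ge2$, since otherwise there is nothing to prove. Define $w$ by (3.1) with $\ell=1$ and $n=\lfloor\log(1+M^m)\rfloor\ge1$. Then $w(\cdot,0)\le e^{1/m}$. By (3.5), $\mathcal F(0)\le\gamma$ and $\mathcal F(n)\ge-\gamma$.

By (3.6) and Young's inequality, $|\mathcal R|\le\varepsilon\mathcal X+\gamma_\varepsilon$ for every $\varepsilon>0$. Lemmas 3.1 and 4.1 then give, for $j=0,\dots,n-1$,
$$\mathcal F(j+1)+c\int_j^{j+1}\mathcal X\le\mathcal F(j)+\gamma. \tag{4.4}$$
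We also have $\mathcal F(j+1)\le\mathcal F(\tau)+\int_j^{j+1}|\mathcal R|$ for all $\tau\in(j,j+1)$. Averaging over $\tau$ yields
$$\mathcal F(j+1)\le\gamma\int_j^{j+1}\mathcal X+\gamma .$$
These two inequalities imply $\mathcal F(j+1)\le\max\{\mathcal F(j),\gamma\}$. Hence $\mathcal F(n-1)\le\gamma$, and (4.4) with $j=n-1$ gives $\int_{n-1}^n\mathcal X\le\gamma$.

In the original variables, the integral of $u^{q+1}$ over $K_{1/2}\times(-1,0]$ is thus at most $\gamma$. Lemma 2.1 applies with $r=q+1$, because $\lambda_{q+1}=m(\sigma-N)>0$. It gives $u\le\gamma$ in $K_{1/4}\times(-\frac12,0]$, which contains $Q(\frac14,1)$. ∎

## 5. Decay at the Sobolev exponent

In this section $p<N$ and $q_S\le q\le q_S+1$, so that $\sigma\le N$. We fix
$$r=q+1+\frac{Nm}p,\qquad\text{for which }\lambda_r=p(q+1). \tag{5.1}$$
All generic constants are uniform in this range of $q$. That includes the constant of Lemma 2.1, which comes from an explicit De Giorgi iteration. The uniformity is needed only for the case $q>q_S$.

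### 5.1. The total dissipation

**Lemma 5.1.** *If $\mathcal I(0)+\mathcal I(n)+\kappa\le\gamma$, then*
$$\int_0^n\mathcal D\,d\tau\le\gamma\big(1+\kappa^\sigma n^{\sigma(1-b)}\big).$$

*Proof.* Put $P=1+\int_0^n|\mathcal R|<\infty$. By (3.5), $\mathcal F\le\gamma P$ on $[0,n]$ and $\int_0^n\mathcal D\le\gamma P$. Since $\mathfrak g\ge0$, the first bound implies
$$\int_0^n\!\!\int\Big(|Dv|^p-\frac{p\lambda}{q+1}v^{q+1}\Big)\eta\le\gamma nP. \tag{5.2}$$
Next we integrate (3.3) with exponent $q+1$ and $\phi=\eta$. Estimating the term with $D\eta$ as in Lemma 3.1, we get
$$\int_0^n\!\!\int\big(\lambda w^{q+1}-|Dw|^p\big)\eta\le\gamma+\gamma\int_0^n\mathcal X^{1-\frac1\sigma}.$$
Replacing $w$ by $v$ in the inner integral costs at most $\varepsilon\mathcal X+\gamma_\varepsilon\mathcal Y\le2\varepsilon\mathcal X+\gamma_\varepsilon\mathcal D$. Therefore
$$\int_0^n\!\!\int\big(\lambda v^{q+1}-|Dv|^p\big)\eta\le3\varepsilon\int_0^n\mathcal X+\gamma_\varepsilon nP. \tag{5.3}$$

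Since $p<q+1$, the sum of (5.2) and (5.3) controls $\iint v^{q+1}\eta$. Then (5.2) controls $\iint|Dv|^p\eta$. By (3.6), $\mathcal X\le\gamma\int(v^{q+1}+|Dv|^p)\eta+\gamma\mathcal D$. Choosing $\varepsilon$ small, we arrive at $\int_0^n\mathcal X\le\gamma nP$.

Now (3.6) and Hölder's inequality in $\tau$ give
$$P\le1+\gamma\kappa\,n^{\frac1\sigma}(nP)^{1-\frac1\sigma-b}P^{b}=1+\gamma\kappa\,n^{1-b}P^{1-\frac1\sigma}.$$
The claim follows from Young's inequality. ∎

### 5.2. Reduction of the supremum

**Proposition 5.2.** *For each $\theta\in(0,1)$ there exists $\delta=\delta(N,p,\theta)\in(0,1)$ with the following property. For $q_S\le q\le q_S+\delta$ there are $\omega,\varepsilon_o\in(0,1)$, depending only on $N,p,q,\theta$, such that*
$$u\le1\text{ in }Q(16,1)\quad\text{and}\quad\int_{K_1}u^{q+1}(\cdot,0)\,dx\le\varepsilon_o\qquad\Longrightarrow\qquad u\le\omega\text{ in }Q(16\omega^\theta,\omega).$$

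*Proof.* We shall choose first $S\ge1$ and then $L\ge1$, in terms of $N,p,\theta$. Generic constants do not depend on them unless indicated. Put
$$n=SL,\qquad\ell=e^{-n},\qquad\varepsilon_o=\ell^{(q+1)/m}.$$
We take $\delta$ so small that $n(N-\sigma)\le1$. Define $w$ by (3.1). Then $w(\cdot,0)\le1$, $w\le e^{n/m}$ and $\mathcal I(n)\le1$.

*Step 1: The dissipation is $o(L)$.* Let $\zeta=\min\{1,L^{-1}\log_+(1/|x|)\}$, with the maximum norm $|x|$. Then $\eta=1$ on $K_{e^{-L}}$, and $\kappa\le\gamma\|D\zeta\|_{L^N}\le\gamma L^{\frac1N-1}$. Since $\sigma\le N$ and $\sigma b=\frac p{2m}$, Lemma 5.1 gives
$$\int_0^n\mathcal D\le\gamma\big(1+S^NL^{1-\frac p{2m}}\big). \tag{5.4}$$

*Step 2: Slow growth of the $L^r$-norm.* Let $0\le\xi\le1$ vanish outside $K_{e^{-L}}$, equal $1$ on $K_{e^{-L}/2}$, and satisfy $|D\xi|\le\gamma e^L$. Put
$$k=\frac{pr}m,\qquad\phi=\xi^k,\qquad g=w^{\frac{r-m}p}\xi^{\frac kp}.$$
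We apply Young's inequality in (3.3) and use $w^{r-m}\xi^{k-p}|D\xi|^p\le w^r\phi+|D\xi|^k$. The result is
$$\frac d{d\tau}\int w^r\phi+c\int|Dg|^p\le\gamma\int w^r\phi+\gamma e^{kL}. \tag{5.5}$$

Let $\varepsilon=1/S$, and let $B=\{x\in K_{e^{-L}}:w>(1+\varepsilon)v\}$, a set that depends on $\tau$. On $K_{e^{-L}}\setminus B$ we have $w\le2v$ and $v^{r-1}(w-v)\le\varepsilon v^r$. On $B$ we have $v^{r-1}(w-v)\le w^r$. By (3.4) and (5.5), the function $Z=\int(v^r+\varepsilon w^r)\phi$ therefore satisfies
$$Z'+c\varepsilon\int|Dg|^p\le\gamma\varepsilon Z+\gamma\int_Bw^r\phi+\gamma e^{kL}. \tag{5.6}$$

On $B$ we also have $w^{q+1}\le\gamma_S(w^q-v^q)(w-v)$. Moreover $w^{mN/p}=w^{q+1}w^{m(N-\sigma)/p}\le e\,w^{q+1}$. The inequalities of Hölder and Sobolev thus give
$$\int_Bw^r\phi=\int_Bw^mg^p\le\Big(\int_Bw^{mN/p}\Big)^{p/N}\|g\|_{L^{p^*}}^p\le\gamma_S\,\mathcal D^{p/N}\int|Dg|^p .$$
Hence there is $d_S>0$ such that the integral over $B$ in (5.6) is absorbed on the left whenever $\mathcal D(\tau)\le d_S$. At all other times we use $\int_Bw^r\phi\le SZ\le Sd_S^{-1}\mathcal DZ$. In either case,
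$$Z'\le(\gamma\varepsilon+\gamma_S\mathcal D)Z+\gamma e^{kL}.$$
We have $Z(0)\le2^N$ and $\varepsilon n=L$. By (5.4) we can choose $L$, depending on $S$, so that $\gamma_S\int_0^n\mathcal D\le L$ and $S(1+n)\le e^L$. Gronwall's lemma then gives
$$\int w^r\phi\le SZ\le e^{\gamma_1L}\quad\text{on }[0,n],$$
where $\gamma_1$ depends neither on $S$ nor on $L$.

*Step 3: Conclusion.* For $-\ell<t\le0$ we have $u\le(2\ell)^{1/m}w$. We apply Lemma 2.1 with $\rho=e^{-L}/2$ and $s=\ell$. Since $(pr/m-N)/\lambda_r=1/m$, we find
$$u\le\omega:=\ell^{1/m}e^{\gamma_2L}=e^{-(S/m-\gamma_2)L}\quad\text{in }K_{e^{-L}/4}\times(-\ell/2,0],$$
where $\gamma_2$ depends neither on $S$ nor on $L$.

Finally, fix $S$ so that $\theta(S/m-\gamma_2)\ge6+m\gamma_2$ for all $q\in[q_S,q_S+1]$. Then $16\omega^\theta\le\frac14e^{-L}e^{-m\gamma_2L}$, and consequently $\omega^m(16\omega^\theta)^p\le\ell/2$. So the last cylinder contains $Q(16\omega^\theta,\omega)$. ∎

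## 6. Regularity for the doubly non-linear equation

### 6.1. Two-sided bounds

We put $\theta=0$ if $q<q_S$. Otherwise $\theta$ and $q$ are as in Proposition 5.2, and the constants may depend on $\theta$.

**Proposition 6.1.** *There exists $\Lambda>1$ such that, whenever $u\le1$ in $Q(32,1)$, there is a number $H\in[0,1]$ with the following properties.*

(a) *$u\le\Lambda k$ in $Q(k^\theta/\Lambda,k)$ for every $k\in(0,1]$ with $k\ge H$.*

(b) *If $H>0$, then $u\ge H/\Lambda$ in $Q(H^\theta/\Lambda,H)$.*

*Proof. The case $q<q_S$.* We select a point in the manner of Krylov & Safonov. Let $\zeta$ be as in Section 4 and $\beta$ as in Lemma 2.7. For $x\in K_1$ put
$$s(x)=\frac{\zeta(x)}{128},\qquad a(x)=\big[(u^{q+1}(\cdot,0))_{K_{s(x)}(x)}\big]^{\frac1{q+1}}\le1,\qquad H=\max_{K_1}\zeta^\beta a .$$
The maximum exists, since $\zeta^\beta a$ is continuous and tends to zero at $\partial K_1$. As $a(0)\le H$, assertion (a) follows from Proposition 4.2 with $M=1$ and $\rho=\frac1{128}$.

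Suppose that $H>0$ is attained at $y$, and write $s=s(y)$ and $a=a(y)$. For $x\in K_{64s}(y)$ we have $\frac12\le\zeta(x)/\zeta(y)\le\frac32$, and hence $a(x)\le2^\beta a$. A covering then gives
$$(u^{q+1}(\cdot,0))_{K_{64s}(y)}\le(\gamma a)^{q+1}.$$
Proposition 4.2, with $M=1$ and $k=\min\{1,\gamma a\}$, yields $u\le\gamma a$ in $(y,0)+Q(16s,a)$. By Lemma 2.7(a) and scaling, $u\ge ca$ in $(y,0)+Q(s,ca)$.

Now we apply Lemma 2.7(b) $j$ times, where $2\le2^js<4$. We have $2^{-\beta j}a\ge(s/4)^\beta a=512^{-\beta}H$, and $K_1\subset K_2(y)$. Therefore $u\ge cH$ in $Q(1,cH)$, which implies (b).

*The case $q\ge q_S$.* Let $u_j(x,t)=\omega^{-j}u(\omega^{j\theta}x,\omega^{j(m+p\theta)}t)$. If $u_j\le1$ in $Q(16,1)$ and $\int_{K_1}u_j^{q+1}(\cdot,0)\le\varepsilon_o$, then Proposition 5.2 shows that $u_{j+1}\le1$ in $Q(16,1)$.

Let $j_o\ge0$ be the first index at which the integral exceeds $\varepsilon_o$, and put $H=\omega^{j_o}$. If there is no such index, put $j_o=\infty$ and $H=0$. Then $u\le\omega^j$ in $Q(16\omega^{j\theta},\omega^j)$ for all $j\le j_o$, which gives (a). Lemma 2.7(a), applied to $u_{j_o}$, gives (b). ∎

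### 6.2. Proof of Theorems 1.1–1.3

By Lemma 2.6, or by assumption, $u$ is locally bounded. We translate the vertex $z_o$ to the origin and rescale so that $u\le1$ in $Q(32,1)$. The same scaling can be used for all vertices in a compact set.

Let $H$ be given by Proposition 6.1. If $H>0$, Lemma 2.4 applies after a further scaling. It yields, in $Q(cH^\theta,H)$,
$$\text{the estimates (1.2) and (1.3), with }u_o\text{ replaced by }H\text{ and }\rho_o=cH^\theta. \tag{6.1}$$

Put $s=m+p$ and $C_R=K_R\times(-R^2,0]$. For small $R$ let $k=R^{1/(2s)}$. Then $C_R\subset Q(c\bar k^\theta,\bar k)$ for all $\bar k\in[k,1]$. We distinguish two cases.

- If $H\le k$, then Proposition 6.1(a) gives $0\le u\le\Lambda k$ in $C_R$.
- If $H>k$, then (6.1) applies in $C_R$, where $d\le\gamma RH^{-s}\le\gamma R^{1/2}$. Hence $\operatorname{osc}_{C_R}u\le\gamma R^{1/2}$ and $\operatorname{osc}_{C_R}Du\le\gamma R^{\alpha/2}$.

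Thus the essential oscillation of $u$ on $C_R$ decays like a power of $R$, locally uniformly in the vertex. So $u$ has a locally Hölder continuous representative.

Proposition 6.1 now shows that $H/\Lambda\le u_o\le\Lambda H$. Therefore (6.1) implies (1.2) and (1.3) with $\rho_o=cu_o^\theta$. Scaling back, we obtain the estimates of Theorems 1.2 and 1.3.

In particular, $|Du|\le\gamma u^{1-\theta}$ locally on $\{u>0\}$. The same holds almost everywhere on $\{u=0\}$, where $Du=0$. In the first case above we thus have $|Du|\le\gamma k^{1-\theta}$ in $C_R$. So in both cases the essential oscillation of $Du$ on $C_R$ decays like a power of $R$, and $Du$ is locally Hölder continuous. For Theorem 1.1 with $q=q_S$ we take $\theta=\frac12$. ∎

*Proof of Corollary 1.4.* Proposition 4.2 applies for every $k\le M$. Letting $k^m(\rho/4)^p\downarrow t_o-t$ gives the bound for $u(x_o,t)$. If $u(x_o,t)>0$, the gradient bound follows from Theorem 1.2 on $(x_o,t)+Q(\rho/2,M)$. Otherwise $x_o$ is a minimum point of $u(\cdot,t)$, and $Du(x_o,t)=0$. ∎

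## 7. Optimality

We now prove Theorem 1.5. From here on, $|x|$ is the Euclidean norm.

### 7.1. Failure of Harnack's inequality for $q\ge q_S$

For $p=2$ and $q=q_S$, the precise extinction behavior behind this example is described in [GK, SWZ]. A qualitative argument suffices for our purpose.

Let $u$ solve (1.1) in $B_1\times(0,\infty)$ with zero lateral data and $u(\cdot,0)=1$. This problem has a non-negative solution, and such a solution lies below every non-negative solution with larger initial values [B1, Remark 4.5 and Proposition 4.16]. Hence $u\le1$, and $u$ is radial and non-increasing in $t$. It follows that $u(\cdot,t)$ is $p$-superharmonic for almost every $t$. By the minimum principle, $u$ is non-increasing in $|x|$.

With $r$ as in (5.1), the chain rule and Sobolev's inequality give
$$\frac d{dt}\int u^r\le-c\Big(\int u^r\Big)^{1-m/r}.$$
So $u$ has a finite extinction time $T$, and $\|u(\cdot,t)\|_{L^r}^m\ge c(T-t)$ for $t<T$. The function
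$$w(x,\tau)=(Te^{-\tau})^{-1/m}u(x,T-Te^{-\tau})$$
therefore solves (3.2) for $\tau>0$ and satisfies $\|w(\cdot,\tau)\|_{L^r}\ge c$.

Suppose that (1.2) held with $\rho_o=c\rho$. Then $\sup_Ku(\cdot,t)\le\gamma\inf_Ku(\cdot,t)$ for some cube $K$ centered at the origin and all $t$ near $T$. By Lemma 2.2 and radial monotonicity, $w$ would be bounded.

Since $w$ vanishes on $\partial B_1$, Lemma 3.1 holds with $\eta\equiv1$ and $\mathcal R=0$. It shows that $\int_0^\infty\mathcal D<\infty$ and that $v$ is bounded in $W_0^{1,p}(B_1)\cap L^\infty$. By (3.6), $\int_j^{j+1}\mathcal Y\to0$ as $j\to\infty$.

We now argue as for (4.2), with $f_j=v(\cdot,j)$. A subsequence converges to a bounded solution $0\le f\in W_0^{1,p}(B_1)$ of $-\Delta_pf=\lambda f^q$, and $\|f\|_{L^r}\ge c$. Pohozaev's identity [GV] reads
$$\Big(\frac N{q+1}-\frac{N-p}p\Big)\lambda\int_{B_1}f^{q+1}=\frac{p-1}p\int_{\partial B_1}|Df|^p .$$
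The left-hand side is non-positive for $q\ge q_S$. The right-hand side is positive, because the flux through $\partial B_1$ equals $\lambda\int f^q>0$. This is a contradiction. ∎

### 7.2. Bounded solutions with unbounded gradient

The other two examples are self-similar. For $p=2$, non-negative solutions of this type were studied in [K, PZ].

Let $h>0$ and $\beta=1/(hm+p)$. Let $f(r)$ be the radial solution of
$$\Delta_pf=|f|^{q-1}(rf'-hf),\qquad f(0)=1,\quad f'(0)=0, \tag{7.1}$$
which is obtained near $r=0$ by a contraction argument. If $f$ is global, then
$$u(x,t)=(-t)^{h\beta}f\big((q\beta)^{1/p}|x|\,(-t)^{-\beta}\big) \tag{7.2}$$
solves $\partial_t(|u|^{q-1}u)=\Delta_pu$ for $t<0$. If $h<1$, its gradient is unbounded near the origin, where it is of order $(-t)^{(h-1)\beta}$. If $u$ extends continuously to $t=0$, the energy estimate shows that it is a weak solution up to that time. Below, a dot denotes $r\,\frac d{dr}$.

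*Proof of Theorem 1.5(2).* While $f>0$, the flux $r^{N-1}|f'|^{p-1}$ increases and $f$ decreases. Put
$$y=-\frac{\dot f}f,\qquad y_1=\frac{N-p}{p-1},\qquad\Theta=\frac{r^pf^m(y+h)}{(p-1)\,y^{p-1}(y_1-y)} .$$
As $r\downarrow0$ we have $y^{p-1}\sim hr^p/N$, so $\Theta\to1+\frac p{N-p}$. While $y<y_1$, equation (7.1) gives
$$\dot y=y(y_1-y)(\Theta-1),\qquad\frac{\dot\Theta}\Theta=p-my+(\Theta-1)\Big[\frac{y(y_1-y)}{y+h}+py-(N-p)\Big].$$

The hypothesis on $q$ is equivalent to $m>\frac p{N-p}(p+y_1)$. So we can choose $h<1$ and $a>\frac p{N-p}$ with $a(p+y_1/h)\le m$. At a point where $\Theta=1+a$ we then have
$$\frac{\dot\Theta}\Theta\le p-a(N-p)-y\Big[m-ap-\frac{ay_1}h\Big]<0 .$$
Thus $\Theta<1+a$ persists, and $\dot y\le ay(y_1-y)$ keeps $y$ below $y_1$. Hence $f$ is global and positive. The function (7.2) satisfies $0<u\le(-t)^{h\beta}$, and we extend it by zero to $t\ge0$. ∎

*Proof of Theorem 1.5(3).* Let $N=p=2$, let $q\ge6$ be large, and let $h\in(0,1]$. With $P=-\dot f$, $a=r^2|f|^{q-1}$ and $G=P+hf$, equation (7.1) gives
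$$\dot P=aG,\qquad\dot G=aG-hP .$$
Initially $G>0$. As long as this holds, $P$ is positive and increasing. Where $f<0$ we put $y=P/|f|$, so that $G=|f|(y-h)$. There we have
$$\dot y=a(y-h)-y^2,\qquad\Big(\log\frac ay\Big)^{\!\cdot}\ge2+(q-2)y\quad\text{if }a\le2y. \tag{7.3}$$

Let $\mathcal U$ be the set of those $h$ for which $G$ has a zero. It is open in $(0,1]$, because $\dot G<0$ at the first zero. Let $\mathcal O$ be the set of those $h$ for which the solution enters the region $\{f<0,\ y>2,\ a>2y\}$ before any zero of $G$. This set is also open. By (7.3) the region is forward invariant, so $\mathcal O\cap\mathcal U=\emptyset$.

*Step 1: $1\in\mathcal U$.* As $q\to\infty$, the function $q(1-f(r/\sqrt q))$ converges in $C^1_{\rm loc}$ to the solution $\varphi=2\log(1+r^2/8)$ of $\Delta\varphi=e^{-\varphi}$. Since $\dot\varphi\to4$ at infinity, there is an absolute constant $C$ such that, at $r_1=C/\sqrt q$, we have $f>0$ and $3<qP<5$.

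Suppose that $G>0$ throughout. Then $P\ge3/q$ for $r\ge r_1$. So $f$ reaches $-\frac14$ at some $r_2\le r_1e^{q/2}$. On $[r_1,r_2]$ we have two bounds for $a$:

- where $f>0$, we have $f\le(r_1/r)^{3/q}$, and so $a\le r_1^2(r_1/r)^{1/2}$;
- where $f\le0$, we have $a\le r_1^2e^q4^{1-q}$.

Hence $\int_{r_1}^{r_2}a\,\frac{dr}r=O(1/q)$. Since $\dot P\le a(P+1)$, we get $P(r_2)=O(1/q)$. Then $G(r_2)<0$ for large $q$, a contradiction. We fix such a $q$.

*Step 2: Small $h$ belong to $\mathcal O$.* As $h\downarrow0$, we have $f\to1$ locally uniformly. So the radius $r_o$ at which $f=\frac34$ tends to infinity. For $f>0$ we have $\dot P\ge-r^2(f^q)^{\cdot}/q$, and hence $P\ge c(q)r_o^2>2$ when $f=\frac12$. Therefore $G$ stays positive until $f=-1$. At that point $y=P>2$. Integrating $\dot P=aG$ also gives $P\le r^2(\frac2q+\frac h2)<\frac a2$.

*Step 3: Conclusion.* By connectedness, some $h\in(0,1)$ belongs to neither set. For this $h$ we have $G>0$ throughout, so $f$ becomes negative, and $y>h$ from then on.

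The solution continues as long as $f$ is bounded. By (7.3), $a/y$ grows at least like $r^2|f|^{q-2}$ while it is at most $2$. Hence eventually $a>2y$. Since $h\notin\mathcal O$, we must then have $y\le2$, and so $f$ is global.

The function $a$ is now increasing, and $\dot y\ge a(y-h)-4$. As $y$ is bounded, this forces $0<y-h\le4/a=O(r^{-2})$. Consequently $r^{-h}f(r)$ has a finite negative limit. The function (7.2) thus changes sign and extends continuously to $t=0$, with $u(x,0)=-c|x|^h$. ∎
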